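\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\ord}{\mathrm{ord}}
\begin{document}
\title[Principal value integrals]{Principal value integrals and the\\conjecture of Denef and Jacobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Denef and Jacobs conjectured that the $p$-adic principal value integral of a multivalued top form is zero whenever the local system of the form has no cohomology, and Veys formulated the motivic version. We disprove both statements in every dimension $n\geq3$. The counterexamples are rational, have good reduction at every prime, and have non-zero integral over every $p$-adic field. Some of their exponents are integers, a case which Denef and Jacobs warned might have to be excluded. When it is excluded, we prove the motivic conjecture for all smooth projective surfaces.
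\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Notation}
Let $X$ be a smooth projective complex variety of dimension $n$, and let $\omega$ be a non-zero rational section of $(\Omega^n_X)^{\otimes d}$. We regard $\omega^{1/d}$ as a multivalued $n$-form. The \emph{exponent} of a prime divisor $E$, on $X$ or on any normal birational model, is
$$\alpha(E):=1+\ord_E(\omega)/d.$$
The prime divisors on $X$ with exponent different from $1$ are denoted by $D_i$, and their exponents by $\alpha_i$. Put $D:=\sum D_i$ and $U:=X\setminus D$. We always assume that $D$ has simple normal crossings and that every $\alpha_i$ is non-zero. For a set $I$ of indices, $D_I^\circ$ is the set of points that lie on $D_i$ exactly when $i\in I$.

The constant multiples of the branches of $\omega^{1/d}$ form a rank one local system $\cL$ on $U$. It has finite order, and its monodromy around $D_i$ is $\exp(2\pi\sqrt{-1}\,\alpha_i)$. We call $\cL$ \emph{acyclic} if $H^k(U,\cL)=0$ for all $k$.

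\subsection{Principal value integrals}
Let $\LL$ be the class of $\A^1$ in the Grothendieck ring of complex varieties. We adjoin $\LL^{\pm1/d}$ and invert $\LL^{k/d}-1$ for all $k\geq1$. Set
$$g(\alpha):=\frac{\LL-1}{\LL^\alpha-1}.$$

\begin{definition}[\cite{Vey06,Vey07}]
The \emph{motivic principal value integral} of $\omega^{1/d}$ is
\begin{equation}\label{eq:pv}
\PV(X):=\LL^{-n}\sum_I[D_I^\circ]\prod_{i\in I}g(\alpha_i).
\end{equation}
\end{definition}

Since $g(1)=1$, the value does not change if we enlarge $D$ by components of exponent $1$, keeping normal crossings.

The $p$-adic integral is due to Langlands~\cite{Lan83}. Let $X$ and $\omega$ be defined over a $p$-adic field $K$ whose residue field has $q$ elements. One partitions $X(K)$ into coordinate boxes on which $|\omega|^{1/d}$ is a constant multiple of $\prod|x_i|^{\alpha_i-1}|dx|$, and integrates over each box by analytic continuation in the exponents. In the case of good reduction the residue discs are such boxes. The result is then~\eqref{eq:pv}, with $q$ in place of $\LL$ and numbers of $\mathbb{F}_q$-points in place of classes.

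\subsection{The conjecture}
Denef and Jacobs~\cite{DJ98} proved a vanishing theorem for real principal value integrals with acyclic local system, and proposed its $p$-adic counterpart. We follow the account in~\cite{Vey06}, where the motivic version appears.

\begin{conjecture}[Denef--Jacobs, Veys]\label{conj}
If $\cL$ is acyclic, then the principal value integral of $\omega^{1/d}$ is zero, in both the $p$-adic and the motivic setting.
\end{conjecture}

Denef and Jacobs cautioned that it might be necessary to assume good reduction, and that no $\alpha_i$ is an integer. We call the form \emph{non-resonant} if the second condition holds.

Veys~\cite{Vey06} proved the vanishing when $X$ is a rational surface, $D$ is connected and $\chi(U)\leq0$, and he also studied irrational ruled surfaces. Budur, Shi and Zuo~\cite{BSZ25} proved the motivic conjecture for hyperplane arrangements. To our knowledge no counterexample has been recorded.

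\subsection{Counterexamples}
Our first result is that Conjecture~\ref{conj} is false, and that good reduction does not repair it.

\begin{thm}\label{thm:counter}
For every $n\geq3$ there are a smooth projective rational variety $X$ of dimension $n$ and a two-valued form $\omega^{1/2}$, defined over $\Q$ and with good reduction at every prime, such that $D$ is connected, $\cL$ is acyclic, and
\begin{equation}\label{eq:value}
\PV(X)=\frac{(\LL^4-1)(\LL^6-1)}{\LL\,(\LL^5-1)^2}\left(\frac{\LL+1}{\LL^{1/2}(\LL+\LL^{1/2}+1)}\right)^{n-2}\neq0.
\end{equation}
Over any $p$-adic field the principal value integral is the positive number obtained by putting $\LL=q$.
\end{thm}

In these examples $\chi(U)=0$, so the vanishing theorem of Veys for rational surfaces does not extend to rational threefolds.

\subsection{Surfaces}
The forms in Theorem~\ref{thm:counter} have some integer exponents. For non-resonant forms we settle the motivic conjecture in dimension two, with no hypothesis on the surface or on the connectedness of $D$.

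\begin{thm}\label{thm:surface}
Let $\omega^{1/d}$ be a non-resonant form on a smooth projective surface $X$. If $\cL$ is acyclic, then $\PV(X)=0$.
\end{thm}

We do not decide the non-resonant case in dimension three or more.

\subsection{The monodromy conjecture}
Principal value integrals occur as residues of $p$-adic and motivic zeta functions at candidate poles. Conjecture~\ref{conj} would say that an exceptional divisor whose local system is acyclic contributes no residue. It is therefore a divisor-by-divisor form of the monodromy conjecture; see~\cite{Vey06}, the survey~\cite{Vey24}, and~\cite{BV26,BSZ26} for recent progress. Theorem~\ref{thm:counter} shows that this principle fails for general pairs $(X,\omega^{1/d})$. It does not give a counterexample to the monodromy conjecture itself.

\subsection{Organisation of the paper}
Section~\ref{sec:three} contains the construction for Theorem~\ref{thm:counter}. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:two}, by finding a torus action on a contraction of $X$. The remaining cases are listed in Section~\ref{sec:open}.

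\section{Dimension three and above}\label{sec:three}
\subsection{Two computations}
The following lemmas are standard; the first is the motivic beta integral.

\begin{lemma}\label{lem:beta}
Let $X=\Proj^n$, and let $D$ consist of $n+2$ hyperplanes in general position. Then
$$\PV(X)=\LL^{-n-1}\prod_{i=1}^{n+2}\bigl(g(\alpha_i)-1\bigr).$$
\end{lemma}
\begin{proof}
Write $g_i:=g(\alpha_i)$. The degree of the canonical class gives $\sum\alpha_i=1$. Since $\LL-1+g_i=\LL^{\alpha_i}g_i$, we have $\prod(\LL-1+g_i)=\LL\prod g_i$.

Realise $X$ as the hyperplane $\sum x_i=0$ in $\Proj^{n+1}$. For $m:=n+2-|I|\geq1$, induction on $m$ gives
$$[D_I^\circ]=\bigl((\LL-1)^{m-1}+(-1)^m\bigr)/\LL.$$
For $m=0$ the stratum is empty, whereas this expression equals $1/(\LL-1)$. Hence
$$\LL^n\,\PV(X)=\frac{\prod(\LL-1+g_i)}{\LL(\LL-1)}+\frac{\prod(g_i-1)}{\LL}-\frac{\prod g_i}{\LL-1},$$
and the first and last terms cancel.
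\end{proof}

\begin{lemma}\label{lem:blowup}
Let $n=2$, and suppose that near a point $\omega^{1/d}$ is a unit times $x^{a-1}y^{b-1}dx\wedge dy$, with $a+b\neq0$. Blowing up the point creates a curve of exponent $a+b$ and leaves $\PV$ unchanged.
\end{lemma}
\begin{proof}
The exponent is read off in a chart. The second claim is the identity
$$g(a)g(b)=g(a+b)\bigl(\LL-1+g(a)+g(b)\bigr).\qedhere$$
\end{proof}

\subsection{An acyclic surface}
We need a surface with the cohomology of a point whose principal value integral is non-zero. Such homology planes go back to Ramanujam~\cite{Ram71}, and the method of building them from line arrangements is that of tom Dieck and Petrie~\cite{tDP93}.

Let $\Proj^2$ be the plane $x_1+x_2+x_3+x_4=0$ in $\Proj^3$, and let $L_i$ be the line $x_i=0$. In the chart $x_4=1$ put
$$\eta:=x_1^4x_2^{-2}x_3\,dx_1\wedge dx_2.$$
The exponents of $L_1,L_2,L_3,L_4$ are $5,-1,2,-5$. Define $\overline S$ by the following eight blow-ups.
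\begin{enumerate}
\item Blow up $L_1\cap L_2$, and then three more times the point where the latest exceptional curve meets $L_2$. The exponents are $4,3,2,1$. Call the last curve $C_1$.
\item Blow up $L_2\cap L_3$. The exceptional curve $C_2$ has exponent $1$.
\item Blow up $L_3\cap L_4$, and then twice more the point where the latest exceptional curve meets $L_3$. The exponents are $-3,-1,1$. Call the last curve $C_3$.
\end{enumerate}
The curves $C_j$ do not occur in the divisor of $\eta$. Its support $B$ is a tree of nine rational curves, with dual graph and exponents
$$\begin{array}{ccccccccccccc}
(2)&-&(3)&-&(4)&-&L_1(5)&-&L_4(-5)&-&(-3)&-&(-1)\\
&&&&&&|&&|\\
&&&&&&L_3(2)&&L_2(-1)
\end{array}$$
Put $S:=\overline S\setminus B$.

\begin{prop}\label{prop:S}
The surface $S$ has the integral cohomology of a point, and
$$\PV(\overline S)=\frac{(\LL^4-1)(\LL^6-1)}{\LL\,(\LL^5-1)^2}.$$
\end{prop}
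\begin{proof}
The complement of the four lines has trivial Picard group. Thus $\mathrm{Pic}\,S$ is generated by $C_1,C_2,C_3$. The orders of $x_1/x_4$, $x_2/x_4$, $x_3/x_4$ along these curves are the rows of
$$\begin{pmatrix}1&4&0\\0&1&1\\-1&-1&2\end{pmatrix}.$$
The determinant is $-1$, so $\mathrm{Pic}\,S=0$. The nine components of $B$ therefore generate $\mathrm{Pic}\,\overline S=H_2(\overline S,\Z)\cong\Z^9$, and so form a basis. As $B$ is a tree of rational curves, $H_k(\overline S,B)=0$ for $k\neq4$. Lefschetz duality gives the first claim.

By Lemma~\ref{lem:blowup} we may compute the integral on $\Proj^2$. Now apply Lemma~\ref{lem:beta}, noting that $(g(-1)-1)(g(2)-1)=\LL$ and
$$(g(5)-1)(g(-5)-1)=\frac{\LL(\LL^4-1)(\LL^6-1)}{(\LL^5-1)^2}.\qedhere$$
\end{proof}

\subsection{The threefold}
On $\Proj^1$, with coordinate $u$, consider
$$\theta^{1/2}:=u^{-1/2}(u-1)^{-2}du.$$
Its exponents at $0,1,\infty$ are $\frac12,-1,\frac32$. Lemma~\ref{lem:beta} gives
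\begin{equation}\label{eq:line}
\PV(\Proj^1)=\frac{\LL+1}{\LL^{1/2}(\LL+\LL^{1/2}+1)}.
\end{equation}
The local system of $\theta^{1/2}$ extends over $u=1$, and the extension is acyclic on $\C^*$. We fill in the corresponding missing fibre of $S\times(\C^*\setminus\{1\})$ by a deformation to the normal cone.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
First let $n=3$. Let $P\in S$ be the point $(1:-1:1:-1)$. Let $X$ be the blow-up of $\overline S\times\Proj^1$ at $(P,1)$, with the form
$$\omega^{1/2}:=\eta\wedge\theta^{1/2}.$$
The Jacobian of the blow-up vanishes to order two along the exceptional plane, and this cancels the factor $(u-1)^{-2}$. So the exceptional plane has exponent $1$. Hence $D$ consists of $B\times\Proj^1$, the fibres over $0$ and $\infty$, and the strict transform of the fibre over $1$. It is connected, has simple normal crossings, and has no exponent equal to zero.

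\emph{The local system is acyclic.} The morphism $u\colon U\to\C^*$ is smooth. Its fibre over $1$ is the exceptional plane with a line removed, that is $\A^2$, and all other fibres are isomorphic to $S$. By Proposition~\ref{prop:S}, the compactly supported cohomology of every fibre is $\C$, placed in degree four. The trace map $Ru_!\C\to\C[-4]$ is thus an isomorphism.

Now $\cL=u^*\mathcal M$, where $\mathcal M$ is the local system on $\C^*$ with monodromy $-1$. By the projection formula,
$$H^k_c(U,\cL)\cong H_c^{k-4}(\C^*,\mathcal M)=0\qquad\text{for all }k.$$
Since $\cL$ is self-dual, Poincar\'e duality shows that it is acyclic.

\emph{The integral is non-zero.} The point $(P,1)$ contributes $g(-1)=-\LL$ to the sum in~\eqref{eq:pv} for $\overline S\times\Proj^1$. The exceptional plane contributes $\LL^2+(\LL+1)g(-1)=-\LL$ to the sum for $X$. Therefore
$$\PV(X)=\PV(\overline S)\,\PV(\Proj^1),$$
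and Proposition~\ref{prop:S} and~\eqref{eq:line} give the value in~\eqref{eq:value}. The virtual Poincar\'e polynomial, with $\LL^{1/2}\mapsto t$, sends this value to a non-zero element of $\Q(t)$.

\emph{Higher dimensions.} For $n>3$ take the product with $n-3$ further copies of $(\Proj^1,\theta^{1/2})$. The integrals multiply, and acyclicity is preserved by the K\"unneth formula.

\emph{The $p$-adic statement.} Modulo every prime the four lines stay in general position, $P$ lies on none of them, and $0,1,\infty$ stay distinct. Each blow-up can therefore be performed along a section over $\Z$. This gives a smooth projective model on which $D$ has relative simple normal crossings and the divisor of $\omega$ has no vertical component. All the computations of $\PV$ above, including Lemmas~\ref{lem:beta} and~\ref{lem:blowup}, hold with numbers of $\mathbb F_q$-points in place of classes.
\end{proof}

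\begin{remark}
Before the last blow-up the local system is not acyclic. That blow-up preserves the integral, but adds an affine plane to $U$ and so removes the cohomology.
\end{remark}

\section{Dimension two}\label{sec:two}
\subsection{Torus actions}
The vanishing in Theorem~\ref{thm:surface} will come from the following criterion. We use the description of surfaces with a $\C^*$-action due to Orlik and Wagreich~\cite{OW71}.

\begin{lemma}\label{lem:torus}
Let $n=2$. If $\C^*$ acts on $X$ and multiplies $\omega$ by a non-trivial character, then $\PV(X)=0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a strictly convex rational cone in the plane, and let $\ell$ be a linear form that is non-zero on its rays. Put
$$\Phi(\sigma):=(\LL-1)^2\sum_{v\in\Z^2\cap\mathrm{relint}\,\sigma}\LL^{-\ell(v)},$$
where the sum means the value of the rational generating function. Then $\Phi=(\LL-1)g(a)$ for a ray and $\Phi=g(a)g(b)$ for a unimodular cone, where $a,b$ are the values of $\ell$ on the primitive generators. The function $\Phi$ is additive under subdivisions by rays on which $\ell\neq0$. Its sum over such a subdivision of an open half-plane is zero, because the total generating function is invariant under a non-zero lattice translation.

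We may assume that the action is effective. Then $\C(X)=\C(C)(z)$ for a smooth projective curve $C$ and a function $z$ of weight one. Moreover $\omega^{1/d}$ is the product of $z^{\beta-1}dz$ with a multivalued form on $C$, for some $\beta\neq0$.

The source of the action is either a copy of $C$, with exponent $\beta$, or a point. If it is a point, choose coordinates $x,y$ there with coprime positive weights, such that $D\subseteq\{xy=0\}$ locally. The blow-up with these weights extracts a copy of $C\cong\Proj^1$ with exponent $\beta$. By additivity, the contribution of the point to~\eqref{eq:pv} becomes $\Phi(\sigma_1)+\Phi(\sigma_2)+(\LL-1)g(\beta)$, where $\sigma_1,\sigma_2$ are the two new cones. Treat the sink, whose exponent is $-\beta$, in the same way.

The resulting surface maps to $C$, and its fibres are chains of orbit closures. Let $t$ be a local coordinate at $c\in C$. The fibre over $c$ is described by a subdivision of the half-plane of valuations that are monomial in $t$ and $z$ and positive on $t$. The exponent is a linear form on this half-plane, non-zero on every ray of the subdivision. So this fibre contributes zero.

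After removing a suitable finite set of fibres we are left with a $\Proj^1$-bundle over an open set $C_0\subseteq C$, on which only the two sections can have exponent different from $1$. It contributes
$$[C_0]\bigl(\LL-1+g(\beta)+g(-\beta)\bigr)=0.\qedhere$$
\end{proof}

\subsection{Change of model}
From now on $X$ is a surface, the form is non-resonant, and $\cL$ is acyclic. Thus every curve on $X$ has exponent $1$ or a non-integral exponent.

Run the minimal model program for $K_X+D$; see~\cite[Chapters~3 and~4]{KM98}. We obtain a birational morphism $\pi\colon X\to V$ to a $\Q$-factorial projective surface such that $(V,\Delta)$ is dlt, where $\Delta:=\pi_*D$. The log discrepancy of each contracted curve is strictly larger for $(V,\Delta)$ than for $(X,D)$. One of the following holds:
\begin{enumerate}
\item $K_V+\Delta$ is nef;
\item $V$ has Picard number one and $-(K_V+\Delta)$ is ample;
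\item $V$ has a $\Proj^1$-fibration whose general fibre $F$ satisfies $(K_V+\Delta)\cdot F<0$.
\end{enumerate}
At a smooth point of $V$ the divisor $\Delta$ has simple normal crossings. At a singular point the pair is analytically the quotient of $(\C^2,\emptyset)$ or $(\C^2,\{x=0\})$ by a finite linear group $G$ without reflections. Writing $\Delta_i$ for the components of $\Delta$, the form gives
\begin{equation}\label{eq:canonical}
K_V+\Delta\sim_\Q\sum\alpha_i\Delta_i.
\end{equation}

Case~(3) cannot occur. Indeed, there $\Delta\cdot F\leq1$, and~\eqref{eq:canonical} would give either $-2=0$ or $\alpha_i=-1$ for some $i$.

\begin{lemma}\label{lem:W}
Let $W:=V\setminus(\Delta\cup\mathrm{Sing}\,V)$. Then $\pi$ identifies $W$ with an open subset of $U$. At a singular point outside $\Delta$, the local monodromy of $\cL$ is non-trivial. Moreover
$$H^*_c(W,\cL^{\pm1})=H^*(W,\cL^{\pm1})=0.$$
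\end{lemma}
\begin{proof}
Let $E$ be a curve contracted to a point $y\notin\Delta$. Its log discrepancy for $(V,\Delta)$ is $\alpha(E)$. If $\alpha(E)=1$, then its log discrepancy for $(X,D)$ is also $1$, which is impossible. So $\alpha(E)\notin\Z$, and $K_V$ is not Cartier at $y$. Hence $y$ is singular and $G\not\subseteq\mathrm{SL}_2$. The local monodromy of $\cL$ at $y$ is the determinant character of $G$. This proves the first two claims.

Let $N$ be a small neighbourhood of a point of $V\setminus W$. Then $H^*(N\cap W,\cL)=0$. For a point outside $\Delta$ this holds because $G$ acts trivially on $H^*(S^3,\C)$. For a point of $\Delta$ it holds because, on the local cover, the monodromy around each branch of $\Delta$ is non-trivial. Consequently the map $H^*_c(W,\cL)\to H^*(W,\cL)$ is an isomorphism. It factors through $H^*(U,\cL)=0$. The statement for $\cL^{-1}$ follows by complex conjugation.
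\end{proof}

\subsection{The logarithmic complex}
The next step adapts the method of Esnault and Viehweg~\cite{EV87} for showing that a twisted top form has non-zero cohomology class. Here we use it in the opposite direction, to produce a vector field.

Let $A:=\cO_V(-K_V-\Delta)$, and let $T$ be the sheaf of vector fields on $V$ tangent to $\Delta$. The \emph{divergence} of $\xi\in T$ is defined by $\mathrm{Lie}_\xi\,\omega^{1/d}=\mathrm{div}(\xi)\,\omega^{1/d}$.

Work on the smooth orbifold with coarse space $V$. Declaring $\omega^{-1/d}$ to be flat defines a connection $\nabla$ on $A$, with logarithmic poles along $\Delta$ and residues $\alpha_i$. Contraction identifies $T$ with $\Omega^1(\log\Delta)\otimes A$. The logarithmic de Rham complex, pushed forward to $V$, is therefore
\begin{equation}\label{eq:complex}
A\xrightarrow{\ \nabla\ }T\xrightarrow{\ \mathrm{div}\ }\cO_V.
\end{equation}
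No residue is an integer. By Deligne's comparison theorem~\cite{Del70}, applied in the orbifold charts, \eqref{eq:complex} computes the cohomology of $\cL^{-1}$ on the orbifold $V\setminus\Delta$. The stabilisers of the orbifold points act non-trivially on $\cL$, so removing these points does not change this cohomology. Hence~\eqref{eq:complex} has zero hypercohomology, by Lemma~\ref{lem:W}.

In particular the class of $1\in H^0(\cO_V)$ vanishes. On an affine cover of $V$ there are thus sections $\xi_a$ of $T$, and a \v Cech cocycle $(\tau_{ab})$ with values in $A$, such that
\begin{equation}\label{eq:cech}
\mathrm{div}(\xi_a)=1\qquad\text{and}\qquad\xi_a-\xi_b=\nabla\tau_{ab}.
\end{equation}
On any open set where $\tau_{ab}=\tau_a-\tau_b$, the fields $\xi_a-\nabla\tau_a$ glue to a field of divergence $1$.

\subsection{Fibrations}
When $H^1(V,A)\neq0$ we shall meet one of two kinds of fibration.

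\begin{lemma}\label{lem:rational}
Suppose that $\varphi\colon V\to C$ has general fibre $\Proj^1$ and that $K_V+\Delta$ is $\Q$-linearly equivalent to a pull-back from $C$. Then $T$ has a global section with non-zero divergence.
\end{lemma}
\begin{proof}
A general fibre meets $\Delta$ in two points, and by~\eqref{eq:canonical} their exponents are $\beta$ and $-\beta$ for some $\beta\notin\Z$. So the horizontal part of $\Delta$ consists of two sections. Choose a coordinate $z$ on the generic fibre with its zero and pole on these sections. The rational vector field $\xi:=z\partial_z$ has divergence $\pm\beta$. As $V$ is normal, it suffices to show that $\xi$ is regular along, and tangent to, every component $E$ of every fibre $F=\varphi^*(c)$.

Let $t$ be a local coordinate at $c$. For a divisorial valuation $v$ with $v(t)>0$ put
$$e(v):=1+\ord_v\Bigl(\frac{dt}{t}\wedge\frac{dz}{z}\Bigr).$$
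This is a log discrepancy for a normal crossing pair with reduced boundary. It is a non-negative integer, and it is zero exactly when $v$ is monomial in $t$ and $z$. The field $\xi$ is regular along and tangent to such divisors, so we must prove that $e(E)=0$.

Near $F$, the divisor of $dt/t\wedge dz/z$ plus $\Delta$ is vertical and numerically trivial over $C$. It therefore equals $\gamma F$ for some $\gamma\in\Q$. The log discrepancy of $v$ for $(V,\Delta)$ is then $e(v)-\gamma v(t)$. Taking $v$ monomial shows that $\gamma\leq0$. If $\gamma<0$, then $e(E)<1$ for every $E$, and we are done.

Let $\gamma=0$. The components of $F$ contained in $\Delta$ have $e(E)=0$. Suppose that some component is not contained in $\Delta$. On a resolution dominating both $V$ and $C\times\Proj^1$, the curves over $c$ with $e=0$ form a chain joining the two sections. They have log discrepancy zero, so they map into $\Delta$. Hence $\Delta\cap F$ is connected.

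The fibre $F$ is connected and contains no loop. So some component $E\not\subseteq\Delta$ meets $\Delta$, and it does so in exactly one point. By~\eqref{eq:canonical} we have $\sum\alpha_i\Delta_i\cdot E=0$. Thus two components of $\Delta$ pass through this point, $V$ is smooth there, and $\Delta\cdot E\geq2$. Adjunction gives
$$-2\leq(K_V+E)\cdot E=E^2-\Delta\cdot E\leq E^2-2.$$
Therefore $E^2=0$, so $F$ is a multiple of $E$. As $\Delta\cdot F=2$ we get $F=E$. This is a smooth fibre, and $F\cap W\cong\A^1$.

Since $\beta\notin\Z$, the complex $R(\varphi|_W)_!\cL$ is supported at finitely many points. Its stalk at $c$ is $H^*_c(\A^1,\C)\neq0$. Hence $H^*_c(W,\cL)\neq0$, contradicting Lemma~\ref{lem:W}.
\end{proof}

\begin{lemma}\label{lem:elliptic}
There is no fibration $\varphi\colon V\to C$ with general fibre of genus one such that $K_V+\Delta\sim_\Q\varphi^*H$ with $H$ ample.
\end{lemma}
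\begin{proof}
Suppose that $\varphi$ exists; then $\Delta$ is vertical. We use Koll\'ar's injectivity theorem~\cite[Chapter~10]{Kol95} in the following form. If $V$ is klt and $N$ is a Weil divisor with $N-K_V\sim_\Q\varphi^*H$, then $H^1(V,N)\to H^1(V,N+\varphi^*Z)$ is injective for every effective divisor $Z$ on $C$.

Take $N=2K_V+\Delta$. By Serre duality, $H^1(V,A(-m\varphi^*c))\to H^1(V,A)$ is surjective for all $c\in C$ and $m\geq1$. By Krull's intersection theorem, every class in $H^1(V,A)$ has zero image in every stalk of $R^1\varphi_*A$. So the cocycle in~\eqref{eq:cech} is a coboundary over each member $C_k$ of an affine cover of $C$. We obtain sections $\xi^{(k)}$ of $T$ over $\varphi^{-1}(C_k)$ with divergence $1$. Their differences are of the form $\nabla\tau$, with $\tau$ a section of $A$ over $\varphi^{-1}(C_k\cap C_l)$.

Write such a section as $\tau=h\,\omega^{-1/d}$. The function $h^d$ is regular on a general fibre, hence constant on it, and so $\nabla\tau$ is vertical. The projections of the $\xi^{(k)}$ therefore glue to a vector field $\overline\xi$ on $C$.

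We claim that $\overline\xi\neq0$. Near a general fibre, with flat coordinate $w$ on the fibres, the form is $a(t)\,dt\wedge dw$. A regular vertical field is $b(t)\partial_w$, and has divergence zero. This proves the claim, and it follows that $\overline\xi$ has at most $-\deg K_C$ zeros.

Away from these zeros, the flows of the $\xi^{(k)}$ identify neighbouring fibres of the pair $(V,\Delta)$. Those fibres are thus smooth, mutually isomorphic, and disjoint from $\Delta$. The canonical bundle formula~\cite{Kaw98} states that
$$\deg H=\deg K_C+\sum_{c\in C}\bigl(1-\mathrm{lct}(V,\Delta;\varphi^*c)\bigr)+\frac{\deg j}{12},$$
where $j$ is the $j$-invariant of the fibres. Here $j$ is constant, each summand is at most $1$, and the summands vanish outside the zeros of $\overline\xi$. So $\deg H\leq0$, a contradiction.
\end{proof}

\subsection{Conclusion of the argument}
\begin{prop}\label{prop:field}
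The sheaf $T$ has a global section with non-zero divergence.
\end{prop}
\begin{proof}
If $H^1(V,A)=0$, this follows from~\eqref{eq:cech}. The Kawamata--Viehweg theorem~\cite{KMM87} gives $H^1(V,K_V+N)=0$ for every nef and big Weil divisor $N$. In case~(2) apply it to the ample divisor $N=-2K_V-\Delta$. If $K_V+\Delta$ is nef and big, apply it to $N=K_V+\Delta$ and use Serre duality. In both cases $H^1(V,A)=0$.

We may therefore assume that $H^1(V,A)\neq0$, and that $K_V+\Delta$ is nef but not big. By abundance for surfaces~\cite{Fuj12} it is semiample. If it defines a fibration over a curve, then the general fibre has genus zero or one, and Lemmas~\ref{lem:rational} and~\ref{lem:elliptic} apply.

Otherwise $K_V+\Delta$ is torsion. Let $\rho\colon\widetilde V\to V$ be the associated cyclic cover, which is \'etale in codimension one. Then $\widetilde V$ is klt and $K_{\widetilde V}+\rho^*\Delta\sim0$. Also $H^1(\cO_{\widetilde V})\neq0$, since $A$ is a summand of $\rho_*\cO_{\widetilde V}$.

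Suppose that $\Delta=0$. Then $\omega^{1/d}$ pulls back to a holomorphic two-form, whose class in $H^2(\widetilde V,\C)$ is non-zero. It stays non-zero on $\rho^{-1}W$, the complement of finitely many points in a rational homology manifold. This gives $H^2(W,\cL^{-1})\neq0$, contradicting Lemma~\ref{lem:W}.

So $\Delta\neq0$, and $\widetilde V$ is birationally ruled over a curve of positive genus. As $\widetilde V$ has rational singularities, the ruling is its Albanese morphism. It is equivariant for the covering group, and descends to a $\Proj^1$-fibration on $V$. Lemma~\ref{lem:rational} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The group $\mathrm{Aut}^0(V,\Delta)$ preserves the divisor of $\omega$, so it acts on $\omega$ through a character. By Proposition~\ref{prop:field} this character is non-trivial. It is then non-trivial on the maximal connected affine subgroup, and hence on some subgroup $\C^*$.

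This action lifts to the minimal resolution $X'$ of $V$. By the local description of dlt surface pairs, the divisor of $\omega$ on $X'$ has simple normal crossings. The map $X\to X'$ is a sequence of point blow-ups. Every curve on an intermediate surface appears on $X$, so its exponent is non-zero. Lemmas~\ref{lem:blowup} and~\ref{lem:torus} now give $\PV(X)=\PV(X')=0$.
\end{proof}

\section{Open questions}\label{sec:open}
\subsection{Non-resonant forms in higher dimensions}
Integer exponents enter Theorem~\ref{thm:counter} in two places: along the boundary of $S$, and at $u=1$. On the other hand, in dimension $n$ the complex~\eqref{eq:complex} has $n+1$ terms, and the vanishing theorems used above do not control the additional ones.

\medskip
\textbf{Question:} Does Conjecture~\ref{conj} hold for non-resonant forms when $n\geq3$?

\subsection{Integer exponents on surfaces}
For curves the motivic conjecture is immediate, since acyclicity forces $U=\C^*$ with opposite exponents at the two ends. For surfaces, the comparison between~\eqref{eq:complex} and the cohomology of $U$ can fail when some exponents are integers.

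\medskip
\textbf{Question:} Is three the least dimension of a counterexample to Conjecture~\ref{conj}?

\end{document}
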